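\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{cite}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\overline{\Gamma}{}^*}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\ov}{\overline}
\newtheorem{Trm}{Theorem}
\newtheorem{trma}{Theorem}
\newtheorem{Def}{Definition}
\newtheorem{Lem}{Lemma}
\newtheorem{Rem}{Remark}
\newtheorem{Sta}{Proposition}
\renewcommand{\thetrma}{\Alph{trma}}

\title{Kolmogorov widths of anisotropic Sobolev classes:\\ an entropy formula and undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the power order of the Kolmogorov widths of an arbitrary finite intersection of periodic Sobolev classes in mixed norms, where each norm has its own order of integration. The exponent is the minimum of an explicit piecewise linear function over almost entropic vectors. For two orders of integration, or for three variables, it is the value of a linear program. In general it cannot be computed exactly: no algorithm decides whether the $L_2$-widths of a first-order anisotropic Sobolev class decay at a power rate.
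\end{abstract}

\section{Introduction}

This paper concerns the Kolmogorov widths of classes of functions on the torus $\T^d$ defined by finitely many restrictions on derivatives in mixed norms. In the cases studied so far, the decay exponent is given by a finite list of rational expressions in the parameters. We allow every restriction to have its own exponents and its own order of integration, and we determine the decay exponent in this generality. The answer shows that no effective list of such expressions can cover all anisotropic Sobolev classes.

Let us introduce the notation. We write $[d]=\{1,\dots,d\}$; the circle $\T=\R/2\pi\Z$ carries the normalized Lebesgue measure, and all functions are real-valued. Let $\ov p\in[1,\infty]^d$ and let $\sigma$ be a permutation of $[d]$. The \emph{mixed norm} $X=L_{\ov p,\sigma}$ of a function on $\T^d$ is obtained by taking the $L_{p_1}$-norm in $x_{\sigma(1)}$, then the $L_{p_2}$-norm in $x_{\sigma(2)}$, and so on. The same definition applies on any product of $d$ probability spaces. By $X'$ we denote the norm with the same $\sigma$ and the conjugate exponents; H\"older's inequality holds for the pair $X$, $X'$ (see \cite{bp}).

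For $r>0$ let $F_r(x)=1+2\sum_{k\ge1}k^{-r}\cos(kx-r\pi/2)$ be the Bernoulli kernel. For $\ov r\in[0,\infty)^d$, the operator $I^{\ov r}$ is the convolution with $F_{r_j}$ in each variable $x_j$ such that $r_j>0$.

\begin{Def}
The Sobolev class $W^{\ov r}_X$ is the set $\{I^{\ov r}\varphi:\ \|\varphi\|_X\le1\}$.
\end{Def}

We study the classes
\begin{equation}\label{W}
W=\bigcap_{\alpha\in A}W^{\ov r_\alpha}_{X_\alpha},
\end{equation}
where $A$ is a non-empty finite set and $X_\alpha$ are arbitrary mixed norms. Anisotropic Sobolev classes correspond to $A=[d]$ and $\ov r_j=r_je_j$, where $e_j$ are the coordinate vectors.

\begin{Def}
The Kolmogorov $n$-width of a set $M$ in a normed space $Y$ is
$$d_n(M,Y)=\inf_{\dim L\le n}\ \sup_{x\in M}\ \inf_{y\in L}\|x-y\|_Y,$$
where $L$ runs over linear subspaces of $Y$. If $M\not\subset Y$, we set $d_n(M,Y)=\infty$.
\end{Def}

The widths of Sobolev classes are usually estimated by reduction to finite-dimensional balls, for which the main results are due to Kashin \cite{kashin} and Gluskin \cite{gluskin}; see \cite{teml}. Galeev \cite{gal81,gal85} studied intersections of Sobolev classes and classes in mixed norms. Vasil'eva \cite{vas} obtained order estimates for anisotropic classes with all derivatives bounded in one norm $L_{\ov p}$; her results cover every $\ov p$ when the exponents of the target norm lie in $[2,\infty)$. She also treated derivatives bounded in different Lebesgue norms \cite{vas_diff} and intersections of mixed-norm balls \cite{vas_int2,vas_intd}. Malykhin and Ryutin \cite{mr1,mr2} obtained lower estimates for unconditional sets and described the rigid pairs of two-index norms.

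In these works all norms share one order of integration. Norms whose order depends on the direction are classical in embedding theory; they underlie the Gagliardo--Nirenberg inequality (see \cite{fournier}). Our first result shows what happens to the widths when the order is allowed to vary.

Given disjoint, possibly empty, sets $P,Q\subset[d]$, let $X(P,Q)$ be the following norm. We integrate first in the variables outside $P\cup Q$ with exponent $2$, then in the variables of $Q$ with exponent $4$, and finally in the variables of $P$ with exponent $4/3$.

\begin{Trm}\label{main1}
There is no algorithm that, given $d$ and pairs $(P_j,Q_j)$, $1\le j\le d$, of disjoint subsets of $[d]$, decides whether the class
\begin{equation}\label{W1}
W^1=\Bigl\{f:\ \|f\|_{X(P_j,Q_j)}+\Bigl\|\frac{\partial f}{\partial x_j}\Bigr\|_{X(P_j,Q_j)}\le1,\ \ 1\le j\le d\Bigr\}
\end{equation}
satisfies $d_n(W^1,L_2(\T^d))=O(n^{-\theta})$ for some $\theta>0$.
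\end{Trm}

Here the smoothness and the integrability exponents are fixed. Only the number of variables and their grouping vary.

We derive Theorem \ref{main1} from a formula for the exponent, which requires more notation. Let $\xi_1,\dots,\xi_d$ be jointly distributed random variables with finitely many values. Their \emph{entropy function} is $h(S)=H((\xi_j)_{j\in S})$, $S\subset[d]$, where $H$ is the Shannon entropy to base $2$. Let $\G_d\subset\R^{2^d}$ be the closure of the set of all entropy functions; its elements are called \emph{almost entropic}. Let $\Gamma_d$ be the polyhedral cone of non-decreasing set functions such that $h(\varnothing)=0$ and $h(S\cup T)+h(S\cap T)\le h(S)+h(T)$.

\begin{trma}\label{ent}
\begin{enumerate}
\item {\rm (Zhang and Yeung \cite{zy}).} The set $\G_d$ is a convex cone contained in $\Gamma_d$. If $d\le3$, then $\G_d=\Gamma_d$.
\item {\rm (Mat\'u\v s \cite{matus}).} If $d\ge4$, the cone $\G_d$ is not polyhedral.
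\item {\rm (Yashfe \cite{yashfe}).} There is no algorithm that, given $\nu\in\N$ and a function $u:2^{[\nu]}\to\Z_+$, decides whether $u\in\G_\nu$.
\end{enumerate}
\end{trma}

We identify a vector $\kappa\in[0,\infty)^d$ with the set function $\kappa(S)=\sum_{j\in S}\kappa_j$ and write $|\kappa|=\kappa([d])$. Such functions belong to $\G_d$, since they come from independent variables. We set
$$\mathcal C=\{(\kappa,h):\ \kappa\in[0,\infty)^d,\ h\in\G_d,\ h(\{j\})\le\kappa_j\ \text{for all }j\}.$$
For $(\kappa,h)\in\mathcal C$ the function $g=\kappa-h$ is non-negative and non-decreasing. To a mixed norm $X=L_{\ov p,\sigma}$ we assign the linear functional
$$\ell_X(g)=\sum_{i=1}^d\frac{g(S_i)-g(S_{i+1})}{p_i},\qquad S_i=\{\sigma(i),\dots,\sigma(d)\},\quad S_{d+1}=\varnothing.$$
Notice that $\ell_X(g)+\ell_{X'}(g)=g([d])$ and $\ell_{L_q}(g)=g([d])/q$. For the class \eqref{W} and a target norm $Y$ we put
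\begin{gather*}
a(\kappa,h)=\max_{\alpha\in A}\bigl(\langle\ov r_\alpha,\kappa\rangle-\ell_{X_\alpha}(\kappa-h)\bigr),\\
\gamma=\min\{a(\kappa,h)+\ell_Y(\kappa-h):\ (\kappa,h)\in\mathcal C,\ |\kappa|=1\},\\
\Theta(\kappa,h)=a(\kappa,h)+\max\Bigl\{\ell_Y(\kappa-h),\ \frac{1-h([d])}2\Bigr\}.
\end{gather*}

\begin{Trm}\label{main2}
Let $W$ be a class of the form \eqref{W}. Suppose that one of the following holds:
\begin{enumerate}
\item[\rm(a)] $Y=L_{\ov q,\tau}(\T^d)$, where $2\le q_j<\infty$ for all $j$ and $\tau$ is any permutation;
\item[\rm(b)] $Y=L_q(\T^d)$, where $1<q\le2$.
\end{enumerate}
If $\gamma>0$, then
\begin{equation}\label{formula}
d_n(W,Y)=n^{-\theta+o(1)},\qquad \theta=\min\{\Theta(\kappa,h):\ (\kappa,h)\in\mathcal C,\ |\kappa|\ge1\}.
\end{equation}
Here $\theta\ge\gamma$, with equality in case {\rm(b)}. If $\gamma\le0$, then $d_n(W,Y)\ge n^{-o(1)}$.
\end{Trm}

The next statement explains why entropy does not appear in the earlier results.

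\begin{Sta}\label{lp}
Suppose that $d\le3$, or that at most two orders of integration occur among the norms $X_\alpha$ and $Y$. Then $\G_d$ may be replaced by $\Gamma_d$ in Theorem {\rm\ref{main2}}. Consequently, $\gamma$ and $\theta$ are the values of explicit linear programs, and they are rational if the parameters are rational.
\end{Sta}

Without such restrictions the cone $\G_d$ cannot be avoided, because it can be recovered from the widths. For non-empty $S\subset[d]$ let $X_S^+=X(S,\varnothing)$ and $X_S^-=X(\varnothing,S)$; these are two-index norms.

\begin{Trm}\label{main3}
Let $u:2^{[d]}\to[0,d]$, $u(\varnothing)=0$, and let
$$r_S^\pm=d\pm\frac{|S|-u(S)}4,\qquad W(u)=\bigcap_{S\ne\varnothing}\ \bigcap_{j=1}^d\Bigl(W^{r_S^+e_j}_{X_S^+}\cap W^{r_S^-e_j}_{X_S^-}\Bigr).$$
Let $\mathcal B_d=\{v\in\G_d:\ v(\{j\})\le1\ \text{for all }j\}$. Then $d_n(W(u),L_2(\T^d))=n^{-\theta(u)+o(1)}$, where
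$$\theta(u)=1+\frac1{4d}\,\min_{v\in\mathcal B_d}\ \max_{S\subset[d]}|u(S)-v(S)|.$$
In particular, for each $d\ge4$ the exponent is a convex function of the smoothness parameters that is not a maximum of finitely many affine functions.
\end{Trm}

These results concern the power order only; unlike \cite{vas}, we do not determine the widths up to constant factors. The undecidability is obtained by reduction from Yashfe's theorem, which we use without proof.

The correspondence between entropy functions and finite sets with nearly equal fibres is well known \cite{cy,anstv}. In database theory it gives size bounds for joins \cite{gt}, including bounds in terms of $l_p$-norms of degree sequences \cite{anos}. Lemmas \ref{decomp} and \ref{types} below are versions of these arguments. Lemma \ref{low} uses averaging over signs and shifts, in the spirit of \cite{vas,mr1}.

In \S2 we estimate mixed norms and widths on finite grids. In \S3 we pass from function classes to grids. The theorems and Proposition \ref{lp} are proved in \S4. Constants in the signs $\lesssim$, $\gtrsim$ and the constants $c$, $C$ depend only on $d$ and the parameters of $W$ and $Y$; they may change from line to line.

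\section{Estimates for the widths of finite-dimensional sets in a mixed norm}

For $m\in\N^d$ let $\Pi_m=\prod_{j=1}^d\Z/2^{m_j}\Z$, with the uniform probability measure on each factor, and let $N=2^{|m|}$. For a non-empty set $E\subset\Pi_m$ we denote by $\chi_E$ its indicator and by $E_S$ its projection to the coordinates in $S$ (so that $|E_\varnothing|=1$). Let $h_E$ be the entropy function of the coordinates of a uniformly distributed point of $E$. Then $(m,h_E)\in\mathcal C$.

We call $E$ \emph{$K$-regular} if, for all $T\subset S\subset[d]$, at most $K|E_S|/|E_T|$ points of $E_S$ lie over each point of $E_T$.

\begin{Lem}\label{norms}
If $E$ is $K$-regular, then for every mixed norm $X$
$$K^{-2d}\,2^{-\ell_X(m-h_E)}\le\|\chi_E\|_X\le K^{2d}\,2^{-\ell_X(m-h_E)}.$$
\end{Lem}

\begin{proof}
Each point of $E_S$ has probability at most $K/|E_S|$. Hence
\begin{equation}\label{hE}
\log_2|E_S|-\log_2K\le h_E(S)\le\log_2|E_S|.
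\end{equation}
After the first $i-1$ integrations of $\chi_E$ we have a function supported on $E_{S_i}$. For fixed values of the variables in $S_{i+1}$, it is non-zero for at most $K|E_{S_i}|/|E_{S_{i+1}}|$ values of the variable with index $\sigma(i)$. Therefore
$$\|\chi_E\|_X\le\prod_{i=1}^d\Bigl(\frac{K|E_{S_i}|}{2^{m_{\sigma(i)}}|E_{S_{i+1}}|}\Bigr)^{1/p_i}.$$
Together with \eqref{hE} this gives the upper estimate. The lower one follows from the upper estimate for $X'$ and the inequality $2^{-(m-h_E)([d])}=|E|/N\le\|\chi_E\|_X\|\chi_E\|_{X'}$.
\end{proof}

\begin{Lem}\label{decomp}
Let $\mu=(1+|m|)^{2^d}$. Every function $y$ on $\Pi_m$ is a sum of at most $\mu|m|^2+1$ functions $y_i$ with the following property. For each $i$ there are a $4\mu$-regular set $E_i$ and a number $b_i\ge0$ such that, for all mixed norms $X$,
$$\|y_i\|_X\le b_i\|\chi_{E_i}\|_X\le2\|y\|_X.$$
\end{Lem}

\begin{proof}
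Let $E\subset\Pi_m$ be non-empty. For $x\in E$ let $c_S(x)\in[1,N]$ be the number of points of $E$ with the same $S$-projection as $x$. By the pigeonhole principle, there are a set $E'\subset E$ with $|E'|\ge|E|/\mu$ and numbers $M_S$ such that $M_S\le c_S(x)<2M_S$ for all $x\in E'$ and all $S$. Then
$$\frac{|E|}{2\mu M_S}\le|E'_S|\le\frac{|E|}{M_S}.$$
For $T\subset S$, at most $2M_T/M_S$ points of $E'_S$ lie over a point of $E'_T$. Hence $E'$ is $4\mu$-regular. We remove $E'$ and repeat the argument. Since $N(1-1/\mu)^{\mu|m|}<1$, this splits $E$ into at most $\mu|m|$ sets that are $4\mu$-regular.

Let $b=\max|y|=|y(v)|$; we may assume that $b>0$. We split in this way each non-empty level set $\{2^{-l}b<|y|\le2^{1-l}b\}$, $1\le l\le|m|$. For a part $E_i$ of the $l$th level set we take $y_i=y\chi_{E_i}$ and $b_i=2^{1-l}b$. The remainder $y_0$ satisfies
$$\|y_0\|_X\le b/N\le b\|\chi_{\{v\}}\|_X\le\|y\|_X,$$
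so we take $E_0=\{v\}$ and $b_0=b$.
\end{proof}

\begin{Lem}\label{types}
Let $(\kappa,h)\in\mathcal C$ and $\varepsilon>0$. For $\lambda>0$ put $m_j=\lceil(\kappa_j+\varepsilon)\lambda\rceil$. If $\lambda$ is sufficiently large, there is a $1$-regular set $E\subset\Pi_m$ such that $|h_E(S)/\lambda-h(S)|\le2\varepsilon$ for all $S$.
\end{Lem}

\begin{proof}
Choose a random vector $\xi$ with rational probabilities whose entropy function $h'$ satisfies $\max_S|h'(S)-h(S)|\le\varepsilon$. Fix a common denominator of these probabilities, and let $t$ be its largest multiple not exceeding $\lambda$. Let $E$ be the set of all $t\times d$ arrays whose rows have empirical distribution equal to the law of $\xi$. We regard the $j$th column of an array as its $j$th coordinate.

Permutations of rows act transitively on $E$ and commute with the projections. So all fibres of each map $E_S\to E_T$ have the same size. Thus $E$ is $1$-regular and $h_E(S)=\log_2|E_S|$. The number $|E_S|$ is a multinomial coefficient, and
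$$th'(S)-O(\log t)\le\log_2|E_S|\le th'(S),$$
where the implied constant depends on $\xi$. In particular, $|E_{\{j\}}|\le2^{m_j}$. It remains to embed each $E_{\{j\}}$ in $\Z/2^{m_j}\Z$.
\end{proof}

Let $V_E$ be the set of all functions $x$ on $\Pi_m$ such that $|x|=\chi_{E+z}$ for some $z\in\Pi_m$. Every $x\in V_E$ has the same mixed norms as $\chi_E$. We write $Y(\Pi_m)$ for the norm $Y$ taken on $\Pi_m$.

\begin{Lem}\label{low}
Let $Y$ be as in Theorem {\rm\ref{main2}}, let $E\subset\Pi_m$ be $1$-regular, and let $1\le n\le N/2$. Then
$$d_n(V_E,Y(\Pi_m))\gtrsim\min\bigl\{2^{-\ell_Y(m-h_E)},\ (|E|/n)^{1/2}\bigr\}.$$
\end{Lem}

\begin{proof}
Suppose that a subspace $L$ of dimension at most $n$ approximates $V_E$ with error $\delta$. Let $G=(G_{vw})$ be the orthogonal projection onto $L$. We choose $x\in V_E$ at random, with a uniform shift $z$ and independent uniform signs. Its covariance matrix is $|E|/N$ times the identity. So, with the inner product of $L_2(\Pi_m)$,
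$$\E\|Gx\|_2^2\le\frac{n|E|}{N^2},\qquad \E\langle x-Gx,x\rangle\ge\frac{|E|}{2N}.$$
Since $x-Gx$ is orthogonal to $L$, H\"older's inequality gives
\begin{equation}\label{dual}
\frac{|E|}{2N}\le\delta\,\bigl(\|\chi_E\|_{Y'}+\E\|Gx\|_{Y'}\bigr).
\end{equation}
By Lemma \ref{norms}, $\|\chi_E\|_{Y'}=2^{\ell_Y(m-h_E)}|E|/N$.

In case (a) all exponents of $Y'$ are at most $2$. Hence $\E\|Gx\|_{Y'}\le\E\|Gx\|_2\le\sqrt{n|E|}/N$.

In case (b) we have $q'\ge2$, and the rows and columns of $G$ have Euclidean length at most $1$. By Khintchine's inequality, for each fixed $z$,
$$\E\|Gx\|_{q'}^{q'}\lesssim\frac1N\sum_v\Bigl(\sum_{w\in E+z}G_{vw}^2\Bigr)^{q'/2}\le\frac1N\sum_{w\in E+z}\sum_vG_{vw}^2\le\frac{|E|}N.$$
Thus $\E\|Gx\|_{Y'}\lesssim\|\chi_E\|_{Y'}$. In both cases the claim follows from \eqref{dual}.
\end{proof}

For the upper estimates we use the theorem on the widths of the Euclidean ball, written for the normalized measure.

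\begin{trma}\label{glus}
{\rm (Gluskin \cite{gluskin}).} Let $2\le q<\infty$ and $1\le n\le N/2$. There is a space $L$ of functions on $\Pi_m$ such that $\dim L\le n$ and, for all $y$,
$$\dist_{L_q}(y,L)\le C(q)(N/n)^{1/2}\|y\|_2.$$
\end{trma}

\section{The discretization}

As in \cite{teml,vas}, we use the Fej\'er kernel $\mathcal K_{k-1}(x)=\frac{\sin^2(kx/2)}{k\sin^2(x/2)}$ and the de la Vall\'ee Poussin kernel $\mathcal V_k=2\mathcal K_{2k-1}-\mathcal K_{k-1}$. Put $\mathcal A_0=\mathcal V_1$ and $\mathcal A_s=\mathcal V_{2^s}-\mathcal V_{2^{s-1}}$ for $s\in\N$.

\begin{trma}\label{kern}
{\rm (see \cite[\S1.4]{teml}).} Let $r>0$. Then $\|\mathcal A_s*F_r\|_1\le C(r)2^{-rs}$. For each $k\in\N$ there is a trigonometric polynomial $D^r_k$ such that $\|D_k^r\|_1\le C(r)k^r$ and $t=t*D_k^r*F_r$ for all trigonometric polynomials $t$ of degree at most $k$.
\end{trma}

The following observation lets us treat all orders of integration at once. Suppose that an integral operator acts in one variable, and its kernel satisfies $\int|T(x,y)|\,dx\le C$ and $\int|T(x,y)|\,dy\le C$, where each measure is the normalized measure on $\T$ or on a grid. Then the operator has norm at most $C$ in every mixed norm. Indeed, Minkowski's inequality moves the inner norms under the integral, and Schur's test applies in the given variable. We call such kernels \emph{admissible}.

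The uniform grid of $k$ points integrates exactly all trigonometric polynomials of degree less than $k$. Hence $\mathcal K_{k-1}(x-y)$ is admissible between $\T$ and the $k$-point grid. Since $|\mathcal V_k|\le2\mathcal K_{2k-1}+\mathcal K_{k-1}$, the kernel $\mathcal V_k(x-y)$ is admissible between $\T$ and the $4k$-point grid, and so also between $\T$ and its $k$-point subgrid. The constants here are absolute. We identify $\Pi_m$ with the uniform grid in $\T^d$.

\subsection{The upper estimate}

For $s\in\Z_+^d$ let $A_s$ be the convolution with $\prod_j\mathcal A_{s_j}(x_j)$.

\begin{Lem}\label{up}
Let $s\in\Z_+^d$, $m_j=s_j+3$, and let $Y$ be as in Theorem {\rm\ref{main2}}. Then
\begin{equation}\label{up1}
\sup_{f\in W}\|A_sf\|_Y\lesssim|m|^C2^{-\gamma|m|}.
\end{equation}
If $n\ge2$, $\lambda=\log_2n$ and $|s|\ge\lambda$, then
\begin{equation}\label{up2}
d_n(A_sW,Y)\lesssim|m|^C\max_{h:\,(m,h)\in\mathcal C}n^{-\Theta(m/\lambda,\,h/\lambda)}.
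\end{equation}
\end{Lem}

\begin{proof}
Let $f\in W$, and let $y$ be the restriction of $A_sf$ to $\Pi_m$. The degree of $A_sf$ in $x_j$ is at most $k_j=2^{s_j+1}$, and the grid has $4k_j$ points in this direction. So the kernel $\prod_j\mathcal V_{k_j}$ maps $A_sf$ to $y$, and it defines an operator $B$ from the grid to $\T^d$ with $By=A_sf$. Both maps are bounded in all mixed norms. By Theorem \ref{kern},
$$\|y\|_{X_\alpha}\lesssim2^{-\langle\ov r_\alpha,m\rangle},\qquad\alpha\in A.$$
We decompose $y$ by Lemma \ref{decomp} and write $h_i=h_{E_i}$. Lemma \ref{norms}, applied to each $X_\alpha$, gives $b_i\lesssim|m|^C2^{-a(m,h_i)}$. Consequently,
\begin{align*}
\|y_i\|_Y&\lesssim|m|^C2^{-a(m,h_i)-\ell_Y(m-h_i)},\\
\|y_i\|_2&\lesssim|m|^C2^{-a(m,h_i)}\bigl(2^{h_i([d])}/N\bigr)^{1/2}.
\end{align*}
By homogeneity, $a(m,h_i)+\ell_Y(m-h_i)\ge\gamma|m|$. Summing the first estimate over $i$ and applying $B$, we obtain \eqref{up1}.

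Now let $|s|\ge\lambda$, so that $n\le N/2$. Take $L$ from Theorem \ref{glus}, with $q$ equal to the maximum of $2$ and the exponents of $Y$. Then
$$\dist_Y(y_i,L)\lesssim\min\{\|y_i\|_Y,\ (N/n)^{1/2}\|y_i\|_2\}\lesssim|m|^Cn^{-\Theta(m/\lambda,\,h_i/\lambda)}.$$
We sum over $i$ and use the subspace $BL$, which does not depend on $f$. This proves \eqref{up2}.
\end{proof}

\subsection{The lower estimate}

\begin{Lem}\label{down}
Let $Y$ be as in Theorem {\rm\ref{main2}}, $n\ge2$, $\lambda=\log_2n$ and $|m|\ge\lambda+1$. Then for every $1$-regular set $E\subset\Pi_m$
$$d_n(W,Y)\gtrsim n^{-\Theta(m/\lambda,\,h_E/\lambda)}.$$
\end{Lem}

\begin{proof}
Put $k_j=2^{m_j}$ and
$$Jy(x)=\frac1N\sum_{v\in\Pi_m}y(v)\prod_{j=1}^d\mathcal K_{k_j-1}(x_j-v_j).$$
Let $Rf$ be the restriction to $\Pi_m$ of the convolution of $f$ with $\prod_j\mathcal V_{k_j}$. Both operators are bounded in all mixed norms. The polynomial $Jy$ interpolates $y$ and has degree less than $k_j$ in $x_j$, so $RJy=y$.

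Let $y\in V_E$. By Theorem \ref{kern} and Lemma \ref{norms}, for each $\alpha$ we have $Jy=I^{\ov r_\alpha}\varphi_\alpha$, where
$$\|\varphi_\alpha\|_{X_\alpha}\lesssim2^{\langle\ov r_\alpha,m\rangle-\ell_{X_\alpha}(m-h_E)}\le2^{a(m,h_E)}.$$
Thus $c\,2^{-a(m,h_E)}JV_E\subset W$. Applying $R$ to an approximating subspace, we get
$$d_n(W,Y)\gtrsim2^{-a(m,h_E)}d_n(V_E,Y(\Pi_m)).$$
It remains to use Lemma \ref{low} and the equality $|E|=2^{h_E([d])}$.
\end{proof}

\section{Proof of Theorems \ref{main1}--\ref{main3} and Proposition \ref{lp}}

\begin{proof}[\bf Proof of Theorem \ref{main2}]
\emph{The upper estimate.} Let $\gamma>0$. Since $\Theta(\kappa,h)\ge\gamma|\kappa|$, the minimum in \eqref{formula} is attained and $\theta\ge\gamma$. In case (b), for $|\kappa|\ge1$ we have
$$\ell_Y(\kappa-h)=\frac{|\kappa|-h([d])}q\ge\frac{1-h([d])}2,$$
and hence $\theta=\gamma$.

For $f\in W$ the series $\sum_sA_sf$ converges absolutely in $Y$ by \eqref{up1}. Its sum is $f$, because its cubic partial sums are de la Vall\'ee Poussin means of $f$. Let $\lambda=\log_2n$. We treat the blocks as follows.
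\begin{itemize}
\item If $|s|\le\lambda$, the set $A_sW$ lies in a space of dimension at most $8^dn$, which we take entirely.
\item If $\lambda<|s|\le\theta\lambda/\gamma$, we use \eqref{up2}. It gives dimension $n$ and error $\lesssim\lambda^Cn^{-\theta}$.
\item The remaining blocks are approximated by zero. By \eqref{up1}, their total error is $\lesssim\lambda^Cn^{-\theta}$.
\end{itemize}
The first two groups contain $O(\lambda^d)$ blocks. So we obtain a subspace of dimension $O(n\lambda^d)$ with error $O(\lambda^Cn^{-\theta})$. This yields $d_n(W,Y)\lesssim n^{-\theta}\log^Cn$ for $n\ge2$.

\emph{The lower estimate.} Let $(\kappa,h)\in\mathcal C$, $|\kappa|\ge1$ and $\varepsilon>0$. For large $n$ we take $m$ and $E$ from Lemma \ref{types} with $\lambda=\log_2n$. Then $|m|\ge(1+d\varepsilon)\lambda\ge\lambda+1$, and Lemma \ref{down} applies. Letting $n\to\infty$ and then $\varepsilon\to0$, we get by continuity of $\Theta$
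\begin{equation}\label{liminf}
\liminf_{n\to\infty}\frac{\log d_n(W,Y)}{\log n}\ge-\Theta(\kappa,h).
\end{equation}
This completes the proof of \eqref{formula}.

Now let $\gamma\le0$, and let $(\kappa,h)$ be a point at which $\gamma$ is attained. Denote by $\hat q<\infty$ the largest exponent of $Y$. Since $\kappa-h$ is non-decreasing,
$$a(\kappa,h)\le-\ell_Y(\kappa-h)\le-\frac{1-h([d])}{\hat q}.$$
As $0\le h([d])\le1$, it follows that $a(\kappa,h)-h([d])/2<0$. Therefore, for large $t$,
$$\Theta(t\kappa,th)=\max\Bigl\{t\gamma,\ \frac12+t\Bigl(a(\kappa,h)-\frac{h([d])}2\Bigr)\Bigr\}\le0.$$
By \eqref{liminf}, $d_n(W,Y)\ge n^{-o(1)}$.
\end{proof}

Below we use the identity
\begin{equation}\label{lPQ}
\ell_{X(P,Q)}(g)=\frac{g([d])}2+\frac{2g(P)-g(P\cup Q)}4,
\end{equation}
which follows directly from the definition of $\ell_X$.

\begin{proof}[\bf Proof of Theorem \ref{main1}]
The equality $f=I^{e_j}\varphi$ means that $\varphi=\partial f/\partial x_j+\int_\T f\,dx_j$, with the normalized measure. Averaging in $x_j$ and convolution with $F_1$ are bounded in all mixed norms. So the class \eqref{W1} lies between two positive multiples of $\bigcap_jW^{e_j}_{X(P_j,Q_j)}$.

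By Theorem \ref{main2}, the widths of $W^1$ in $L_2$ fail to decay at a power rate if and only if $\gamma\le0$. By \eqref{lPQ} and homogeneity, this happens if and only if there is $(\kappa,h)\in\mathcal C$ with $\kappa\ne0$ such that $g=\kappa-h$ satisfies
\begin{equation}\label{sys}
4\kappa_j\le2g(P_j)-g(P_j\cup Q_j)\quad\text{for all }j.
\end{equation}
Given $u:2^{[\nu]}\to\Z_+$, we construct sets $P_j$, $Q_j$ for which \eqref{sys} has such a solution if and only if $u\in\G_\nu$. By part 3 of Theorem \ref{ent}, this will prove the theorem. We may assume that $u(\varnothing)=0$, since otherwise $u\notin\G_\nu$.

\emph{The construction.} Let $K=1+\max_Su(S)$, and let $Z$ be a cyclic group of order $4K\nu$. The variables are indexed by the disjoint union of $[\nu]$, $Z$ and the set of symbols $(S,+)$, $(S,-)$, where $\varnothing\ne S\subset[\nu]$. Fix subsets $Z_*\subset Z$ and $Z_S\subset Z$ with
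$$|Z_*|=4K,\qquad|Z_S|=K|S|-u(S).$$
The pairs $(P_j,Q_j)$ are given by the table
$$
\begin{array}{c|c|c}
j&P_j&Q_j\\ \hline
z\in Z&\{z+1,\,z+2,\,z+3,\,z+4\}&\varnothing\\
i\in[\nu]&Z_*&\varnothing\\
(S,+)&S&Z_S\\
(S,-)&Z_S&S
\end{array}
$$

\emph{Suppose that $u\in\G_\nu$.} We set $h(T)=u(T\cap[\nu])$, which is almost entropic because the new variables may be taken constant. Let $\kappa_z=1$, $\kappa_i=K$ and $\kappa_{(S,\pm)}=0$. Then $(\kappa,h)\in\mathcal C$, and
$$g(S\cup Z')=K|S|-u(S)+|Z'|,\qquad S\subset[\nu],\quad Z'\subset Z.$$
So all inequalities \eqref{sys} hold with equality.

\emph{Suppose that $(\kappa,h)\in\mathcal C$ satisfies \eqref{sys} and $\kappa\ne0$.} Let $t=\max_{z\in Z}\kappa_z$. The first row of the table gives
$$4\kappa_z\le\kappa_{z+1}+\kappa_{z+2}+\kappa_{z+3}+\kappa_{z+4}-h(P_z).$$
If $\kappa_z=t$, this forces $\kappa_{z+1}=t$ and $h(P_z)=0$. Going around the cycle, we find that $\kappa_z=t$ and $h(\{z\})=0$ for all $z\in Z$. By monotonicity and subadditivity of $h$,
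$$g(S\cup Z')=g(S)+t|Z'|,\qquad S\subset[\nu],\quad Z'\subset Z.$$
The other three rows of the table now read
$$\kappa_i\le Kt,\qquad 0\le4\kappa_{(S,\pm)}\le\pm\bigl(g(S)-t|Z_S|\bigr).$$
Hence $\kappa_{(S,\pm)}=0$ and $g(S)=t|Z_S|$. If $t=0$, all coordinates of $\kappa$ vanish; so $t>0$. The equality $g(S)=t|Z_S|$ can be rewritten as
$$t\,u(S)=h(S)+\sum_{i\in S}(Kt-\kappa_i),\qquad S\subset[\nu].$$
The first summand is a restriction of an almost entropic function. The second is additive with non-negative coefficients. Both belong to the convex cone $\G_\nu$, and so $u\in\G_\nu$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main3}]
Notice that $r_S^\pm>0$. Let $(\kappa,h)\in\mathcal C$, $|\kappa|=1$, $g=\kappa-h$ and $t=\max_j\kappa_j\ge1/d$. We define $v$ by
$$t\,v(S)=t|S|-g(S)=h(S)+\sum_{j\in S}(t-\kappa_j).$$
Then $v\in\mathcal B_d$. By \eqref{lPQ},
$$a(\kappa,h)+\ell_{L_2}(g)=\max_{S\ne\varnothing,\ \pm}\Bigl(t\,r_S^\pm\mp\frac{g(S)}4\Bigr)=t\Bigl(d+\frac14\max_S|v(S)-u(S)|\Bigr).$$
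The right-hand side is at least $\theta(u)$. Equality holds for $\kappa_1=\dots=\kappa_d=1/d$ and $h=v_0/d$, where $v_0$ is a point of $\mathcal B_d$ nearest to $u$ in the maximum norm. Thus $\gamma=\theta(u)>0$, and Theorem \ref{main2} gives the formula.

The function $\theta(u)$ is convex, since $\mathcal B_d$ is convex. If it were a maximum of finitely many affine functions, the set $\{u:\theta(u)\le1\}=\mathcal B_d$ would be a polytope. The cone generated by $\mathcal B_d$ is $\G_d$, so for $d\ge4$ this contradicts part 2 of Theorem \ref{ent}.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{lp}]
For $d\le3$ the cones coincide. Suppose that there are at most two orders of integration. Then the functions being minimized depend on $h$ only through its values on two chains
$$\varnothing=U_0\subset\dots\subset U_d=[d],\qquad\varnothing=V_0\subset\dots\subset V_d=[d],\qquad|U_k|=|V_k|=k.$$
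It suffices to find, for each $h\in\Gamma_d$, a function $h'\in\G_d$ that agrees with $h$ on both chains and satisfies $h'(\{j\})\le h(\{j\})$. Rational points are dense in $\Gamma_d$, so by scaling and compactness we may assume that $h$ is integer-valued.

For $k,l\in[d]$ put
$$w_{kl}=h(U_k\cup V_{l-1})+h(U_{k-1}\cup V_l)-h(U_k\cup V_l)-h(U_{k-1}\cup V_{l-1}).$$
These numbers are non-negative since $h\in\Gamma_d$. The sum of the $k$th row of $(w_{kl})$ is $h(U_k)-h(U_{k-1})$, and the sum of the $l$th column is $h(V_l)-h(V_{l-1})$. Let $\eta_{kl}$ be independent strings of $w_{kl}$ uniform random bits.

Given $j$, find $k$ and $l$ with $\{j\}=U_k\setminus U_{k-1}=V_l\setminus V_{l-1}$. Then $w_{kl'}=0$ for $l'>l$ and $w_{k'l}=0$ for $k'>k$. Let $\rho$ be the concatenation of the strings $\eta_{kl'}$, $l'<l$, and let $\rho'$ be the concatenation of the strings $\eta_{k'l}$, $k'<k$. We set $\xi_j=(\eta_{kl},\rho\oplus\rho')$, where the shorter string is padded with zeros and $\oplus$ is addition modulo $2$. The length of $\xi_j$ is the larger of the $k$th row sum and the $l$th column sum, so $H(\xi_j)\le h(\{j\})$.

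If the first $k-1$ rows of the array $\eta$ are known, then $\xi_j$ and the $k$th row determine each other. By induction, $(\xi_i)_{i\in U_k}$ and the first $k$ rows determine each other, and their entropy is $h(U_k)$. The same argument applies to the columns and the sets $V_l$. So the entropy function of $\xi$ is the required $h'$.

After $\G_d$ is replaced by $\Gamma_d$, both $\gamma$ and $\theta$ are minima over polyhedra of maxima of finitely many affine functions. These are linear programs.
\end{proof}

\begin{Rem}
Set $\theta=0$ when there is no power decay. Theorem {\rm\ref{main1}} implies that no algorithm finds $\theta$ even up to a constant factor. By Theorem {\rm\ref{main3}} and part {\rm3} of Theorem {\rm\ref{ent}}, it is also undecidable whether $\theta(u)=1$ for rational $u$, although every class $W(u)$ is relatively compact in $L_2$. These arguments leave open whether $\theta$ can be computed with a prescribed additive error.
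\end{Rem}

\begin{thebibliography}{99}
\bibitem{anos} M. Abo Khamis, V. Nakos, D. Olteanu, D. Suciu, ``Join size bounds using $\ell_p$-norms on degree sequences'', \emph{Proc. ACM Manag. Data}, {\bf2} (PODS, 2024).
\bibitem{anstv} N. Alon, I. Newman, A. Shen, G. Tardos, N. Vereshchagin, ``Partitioning multi-dimensional sets in a small number of `uniform' parts'', \emph{European J. Combin.}, {\bf28} (2007), 134--144.
\bibitem{bp} A. Benedek, R. Panzone, ``The spaces $L^p$, with mixed norm'', \emph{Duke Math. J.}, {\bf28} (1961), 301--324.
\bibitem{cy} T.H. Chan, R.W. Yeung, ``On a relation between information inequalities and group theory'', \emph{IEEE Trans. Inform. Theory}, {\bf48} (2002), 1992--1995.
\bibitem{fournier} J.J.F. Fournier, ``Mixed norms and rearrangements: Sobolev's inequality and Littlewood's inequality'', \emph{Ann. Mat. Pura Appl.}, {\bf148} (1987), 51--76.
\bibitem{gal81} E.M. Galeev, ``The Kolmogorov diameter of the intersection of classes of periodic functions and of finite-dimensional sets'', \emph{Math. Notes}, {\bf29} (1981), 382--388.
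\bibitem{gal85} E.M. Galeev, ``Kolmogorov widths in the space $\tilde L_q$ of the classes $\tilde W_p^{\ov\alpha}$ and $\tilde H_p^{\ov\alpha}$ of periodic functions of several variables'', \emph{Izv. Akad. Nauk SSSR Ser. Mat.}, {\bf49} (1985), 916--934.
\bibitem{gluskin} E.D. Gluskin, ``Norms of random matrices and diameters of finite-dimensional sets'', \emph{Math. USSR-Sb.}, {\bf48} (1984), 173--182.
\bibitem{gt} T. Gogacz, S. Toru\'nczyk, ``Entropy bounds for conjunctive queries with functional dependencies'', \emph{Proc. ICDT}, 2017.
\bibitem{kashin} B.S. Kashin, ``The widths of certain finite-dimensional sets and classes of smooth functions'', \emph{Math. USSR-Izv.}, {\bf11} (1977), 317--333.
\bibitem{mr1} Yu. Malykhin, K. Ryutin, ``Widths and rigidity of unconditional sets and random vectors'', arXiv:2404.10098.
\bibitem{mr2} Yu. Malykhin, K. Ryutin, ``Kolmogorov widths of balls in mixed norms: the case of rigidity'', arXiv:2502.20152.
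\bibitem{matus} F. Mat\'u\v s, ``Infinitely many information inequalities'', \emph{Proc. IEEE Int. Symp. Inform. Theory}, 2007, 41--44.
\bibitem{teml} V. Temlyakov, \emph{Multivariate Approximation}, Cambridge Univ. Press, 2018.
\bibitem{vas} A.A. Vasil'eva, ``Kolmogorov widths of anisotropic Sobolev classes'', arXiv:2406.02995.
\bibitem{vas_diff} A.A. Vasil'eva, ``Kolmogorov widths of a Sobolev class with restrictions on the derivatives in different metrics'', arXiv:2402.11064.
\bibitem{vas_int2} A.A. Vasil'eva, ``Kolmogorov widths of an intersection of a family of balls in a mixed norm'', arXiv:2306.13795.
\bibitem{vas_intd} A.A. Vasil'eva, ``Kolmogorov widths of an intersection of anisotropic finite-dimensional balls in $l_q^k$ for $1\le q\le2$'', arXiv:2501.05893.
\bibitem{yashfe} G. Yashfe, ``On the recognition problem for limits of entropy polymatroids'', arXiv preprint, 2025.
\bibitem{zy} Z. Zhang, R.W. Yeung, ``A non-Shannon-type conditional inequality of information quantities'', \emph{IEEE Trans. Inform. Theory}, {\bf43} (1997), 1982--1986.
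\end{thebibliography}

\end{document}
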